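\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{mvsc}{Monoidal Virtual Surjection Conjecture}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{fibrethm}{Theorem \ref{thm:fibre}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{$\Sigma$-invariants of subdirect products and the Monoidal Virtual Surjection Conjecture}
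\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Monoidal Virtual Surjection Conjecture of Kochloukova and Lima predicts the Bieri--Neumann--Strebel--Renz invariants of finitely presented full subdirect products of limit groups. We prove this conjecture as a special case of a formula for arbitrary factors. Namely, if a subgroup $S$ of a direct product of groups of type $F_n$ virtually surjects onto $n$-tuples, $n\geq 2$, then a character lies outside $\Sigma^n(S)$ exactly when it is pulled back from a character outside $\Sigma^n$ of a projection of $S$ to $n$ factors. As a consequence, we determine all the homotopical and homological invariants of finitely presented residually free groups. They are complements of finite unions of rational subspheres, they do not depend on the coefficients, and they can be computed from a finite presentation.
\end{abstract}
\maketitle

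\section{Introduction}

Beginning with the work of Baumslag and Roseblade \cite{BRos}, the finiteness properties of a subgroup of a direct product have been understood in terms of its projections. A subgroup $S\leq G_1\times\cdots\times G_m$ \emph{virtually surjects onto $n$-tuples} if its projection $p_J(S)$ has finite index in $\prod_{j\in J}G_j$ for every set $J$ of $n$ indices. Bridson, Howie, Miller and Short \cite{BHMS} proved that virtual surjection onto pairs of finitely presented factors makes $S$ finitely presented. Kuckuck's Virtual Surjection Conjecture \cite{Ku1}, the corresponding statement for type $F_n$, was recently proved by Cohen and Shusterman \cite{CS}; see also \cite{Ku2} for fibre products over virtually nilpotent quotients. For full subdirect products of non-abelian limit groups, the converse is due to Kochloukova \cite{Ko}.

The invariants $\Sigma^n(G)$ and $\Sigma^n(G;R)$ of Bieri, Neumann, Strebel and Renz \cite{BNS,BR,Renz} refine these finiteness properties. For each non-zero character $\chi\colon G\to\RR$, they record the finiteness properties of the monoid $G_\chi=\{g\in G\mid \chi(g)\geq0\}$. In \cite{KL}, Kochloukova and Lima proposed that these too are governed by the projections.

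\begin{mvsc}
Let $m\geq2$ and $1\leq n\leq m$, and let $S\leq L_1\times\cdots\times L_m$ be a full subdirect product of non-abelian limit groups which is finitely presented and of type $FP_n$. Then $\Sigma^n(S;\QQ)=\Sigma^n(S;\ZZ)=\Sigma^n(S)$, and $[\chi]$ belongs to this set if and only if $p_J(S_\chi)=p_J(S)$ whenever $|J|=n$.
\end{mvsc}

Several parts of this statement were known. Kochloukova and Lima proved that the condition on the projections is necessary, and they settled the cases $n=1$ and $n=m$. They also showed that the Virtual Surjection Conjecture implies their conjecture for \emph{discrete} characters, those with cyclic image, so that case now follows from \cite{CS}. Kochloukova and Lopez de Gamiz Zearra \cite{KZ} carried these results over to limit groups over Droms right-angled Artin groups, and Kochloukova and Mendon\c{c}a \cite{KM} completed the computation for the Bieri--Stallings groups. The discrete characters give only countably many points of the character sphere, and in general they do not determine the invariants.

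We prove the conjecture for all characters, and with arbitrary coefficients (see Theorem~\ref{thm:mvsc}).

\begin{theorem*}
The Monoidal Virtual Surjection Conjecture is true.
\end{theorem*}

This determines the $\Sigma$-invariants of every finitely presented residually free group (see Corollaries~\ref{cor:resfree} and~\ref{cor:algorithm}).

\begin{cor*}
Let $S$ be a finitely presented residually free group of type $FP_n(\QQ)$. Then $\Sigma^n(S)=\Sigma^n(S;R)$ for every non-zero commutative ring $R$. The complement of this set is a finite union of rationally defined subspheres, which can be computed from a finite presentation of $S$.
\end{cor*}

Most of the argument makes no use of limit groups. Our main result reduces the computation of $\Sigma^n(S)$, for arbitrary factors, to the case of finite index subgroups of products of $n$ of them.

\begin{mainthm}
Let $2\leq n\leq m$, let $G_1,\dots,G_m$ be groups of type $F_n$, and let $S\leq G_1\times\cdots\times G_m$ virtually surject onto $n$-tuples. For a non-zero character $\chi$ of $S$, the following are equivalent:
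\begin{itemize}
\item $[\chi]\notin\Sigma^n(S)$;
\item $\chi=\psi\circ p_J$ for some $J$ with $|J|=n$ and some $[\psi]\notin\Sigma^n(p_J(S))$.
\end{itemize}
The same holds with $\Sigma^n(-;\ZZ)$ in place of $\Sigma^n(-)$.
\end{mainthm}

The results on virtual surjection quoted above are obtained by writing $S$ as a fibre product and applying a version of the 1-2-3 Theorem of Baumslag, Bridson, Miller and Short \cite{BBMS}. We follow the inductive scheme of \cite{BHMS,Ku1}. The new ingredient is a counterpart of the 1-2-3 Theorem for characters.

\begin{fibrethm}
Let $n\geq1$, and let $N$ and $Z$ be normal subgroups of a group $S$ with $N\cap Z=1$. Suppose that $S$ and $T=S/Z$ are of type $F_n$ and that $N$ is of type $F_{n-1}$. Let $\chi$ be a character of $S$ such that $\chi(N)\neq0$ and $[\chi|_N]\in\Sigma^{n-1}(N)$. Then $[\chi]\in\Sigma^n(S)$ provided that either
\begin{itemize}
\item[(a)] $\chi(Z)\neq0$, or
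\item[(b)] $\chi(Z)=0$ and the induced character of $T$ represents a point of $\Sigma^n(T)$.
\end{itemize}
\end{fibrethm}

In case (a), cycles in $N$ are pushed upwards by an element that commutes with them. This is a familiar device, see \cite{Gehrke,MMV}. In case (b), no element of $Z$ changes the height, and $Z$ need not be finitely generated. We treat this case with a Nakayama-type argument over the Novikov ring, together with a direct argument in the Cayley complex.

The proof of Theorem~\ref{thm:main} uses homotopical finiteness properties even for its homological conclusion. This leaves the following open.

\begin{question}
Does the formula of Theorem~\ref{thm:main} hold for $\Sigma^n(-;R)$, with $R$ an arbitrary commutative ring, when $S$ and the factors are only assumed to be of type $FP_n(R)$?
\end{question}

Section~\ref{sec:prelim} collects the definitions and the results that we quote. In Section~\ref{sec:discrete} we recall the argument for discrete characters and give examples of what goes wrong for other characters. Theorem~\ref{thm:fibre} is proved in Section~\ref{sec:fibre} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:resfree} contains the proof of the conjecture and the applications to residually free groups.

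\section{$\Sigma$-invariants and subdirect products}\label{sec:prelim}

Throughout, $R$ is a non-zero commutative ring. A \emph{character} of a group $G$ is a homomorphism $\chi\colon G\to\RR$. If $\chi\neq0$, we write $[\chi]$ for its class up to multiplication by positive scalars. For finitely generated $G$, these classes form the \emph{character sphere}.

\begin{definition}
Let $G$ be of type $F_n$ and let $X$ be the universal cover of a $K(G,1)$ with one vertex and finite $n$-skeleton. Identify the vertices of $X$ with $G$, and call $\chi(g)$ the \emph{height} of $g$. Let $X_r$ be the largest subcomplex of $X$ whose vertices all have height at least $r$. Then $[\chi]\in\Sigma^n(G)$ if, for some $\lambda\geq0$, the inclusion $X_0\subseteq X_{-\lambda}$ induces the trivial map on $\pi_j$ for all $j<n$. The set $\Sigma^n(G;R)$ is defined in the same way using reduced homology with coefficients in $R$.
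\end{definition}

These sets do not depend on $X$. For $n\leq2$ one may use the Cayley complex of any finite presentation. Moreover, $[\chi]\in\Sigma^1(G)$ if and only if $G_\chi$ spans a connected subgraph of the Cayley graph, for any finite generating set. By convention, every group is of type $F_0$ and every non-zero character represents a point of $\Sigma^0$.

The following properties are standard; see \cite{BNS,BR,Renz,MMV,BG}.

\begin{lemma}\label{lem:standard}
Let $n\geq1$, let $G$ be of type $F_n$ and let $\chi$ be a non-zero character of $G$.
\begin{enumerate}
\item We have $\Sigma^1(G)=\Sigma^1(G;R)$, and $\Sigma^n(G)=\Sigma^2(G)\cap\Sigma^n(G;\ZZ)$ for $n\geq2$. If $k$ is a residue field of $R$, then $\Sigma^n(G)\subseteq\Sigma^n(G;\ZZ)\subseteq\Sigma^n(G;R)\subseteq\Sigma^n(G;k)$.
\item If $H$ has finite index in $G$, then $[\chi]\in\Sigma^n(G)$ if and only if $[\chi|_H]\in\Sigma^n(H)$.
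\item If $H$ is of type $F_n$, then $[\chi]\in\Sigma^n(G)$ if and only if $[(\chi,0)]\in\Sigma^n(G\times H)$.
\item If $\chi$ does not vanish on the centre of $G$, then $[\chi]\in\Sigma^n(G)$.
\end{enumerate}
Statements \textup{(2)} and \textup{(3)} also hold for $\Sigma^n(-;R)$.
\end{lemma}

For any group $G$ with a non-zero character $\chi$, the \emph{Novikov ring} $\Lambda_G$ consists of the formal sums $\sum_g r_g g$, with $r_g\in R$, whose support contains only finitely many elements below any given height. The ring $R$ and the character will be clear from the context. If the entries of a square matrix $C$ over $\Lambda_G$ are supported in positive heights, then $I-C$ is invertible, with inverse $\sum_{i\geq0}C^i$. We take group homology with coefficients in right modules, so $H_j(G;\Lambda_G)$ is a left $\Lambda_G$-module.

The next criterion goes back to Sikorav; see the appendix of \cite{Bieri}, and \cite{Fisher} for general coefficients.

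\begin{theorem}\label{thm:novikov}
Let $G$ be of type $F_n$. Then $[\chi]\in\Sigma^n(G;R)$ if and only if $H_j(G;\Lambda_G)=0$ for all $j\leq n$.
\end{theorem}

We also need the extension criterion of Kochloukova and Mendon\c{c}a.

\begin{theorem}[\cite{KM}]\label{thm:KM}
Let $[H,H]\leq K\leq H$, where $H$ and $K$ are of type $F_n$, and let $\chi$ be a non-zero character of $K$ that vanishes on $[H,H]$. Then $[\chi]\in\Sigma^n(K)$ if and only if $[\mu]\in\Sigma^n(H)$ for every character $\mu$ of $H$ extending $\chi$. The same holds for $\Sigma^n(-;\ZZ)$.
\end{theorem}

Now let $S\leq G_1\times\cdots\times G_m$. For $J\subseteq\{1,\dots,m\}$, we write $p_J$ for the projection onto $G_J=\prod_{j\in J}G_j$ and we set
\[
K_J=S\cap\ker p_J .
\]
The subgroup $S$ is a \emph{full subdirect product} if it projects onto each factor and meets each factor non-trivially.

\begin{remark}\label{rem:monoid}
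For a non-zero character $\chi$ of $S$, we have $p_J(S_\chi)=p_J(S)$ if and only if $\chi(K_J)\neq0$. Indeed, if $\chi(K_J)\neq0$, then every coset of $K_J$ meets $S_\chi$. Otherwise $\chi=\psi\circ p_J$ with $\psi\neq0$, and $p_J(S_\chi)$ misses the elements on which $\psi$ is negative.
\end{remark}

In the following statement, the first two parts are due to Bridson, Howie, Miller and Short \cite{BHMS}. The third is proved in \cite{BHMS} for $n=2$ and by Cohen and Shusterman \cite{CS} in general. We denote the lower central series by $\gamma_c$.

\begin{theorem}\label{thm:VS}
Let $2\leq n\leq m$, let $G_1,\dots,G_m$ be of type $F_n$, and let $S\leq G_1\times\cdots\times G_m$ virtually surject onto $n$-tuples. Then:
\begin{enumerate}
\item there are finite index subgroups $G_i^0\leq G_i$ and an integer $c$ such that $\gamma_c(G_i^0)\leq S$ for all $i$;
\item $K_{\{i\}}$ is finitely generated for all $i$;
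\item $S$ is of type $F_n$.
\end{enumerate}
\end{theorem}

\section{The proof for discrete characters and counterexamples beyond them}\label{sec:discrete}

This section is not needed for the proofs. It explains why the conjecture is not a formal consequence of Theorem~\ref{thm:VS}.

The argument of Kochloukova and Lima for a discrete character runs as follows. Let $S$ be as in Theorem~\ref{thm:VS}, and suppose that $\chi(S)\cong\ZZ$ and that $\chi(K_J)\neq0$ whenever $|J|=n$. Then $\chi(K_J)$ has finite index in $\chi(S)$, so $K_J\ker\chi$ has finite index in $S$. Hence $\ker\chi$ also virtually surjects onto $n$-tuples, and it is of type $F_n$. By the theorem of Bieri and Renz \cite{BR,Renz}, both $[\chi]$ and $[-\chi]$ lie in $\Sigma^n(S)$.

One might try to reach the remaining characters in three ways:
\begin{enumerate}
\item by applying the same argument to their kernels;
\item by approximating them with discrete characters;
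\item by extending them to the ambient product and using Theorem~\ref{thm:KM}.
\end{enumerate}
Each of these fails. Let $F$ be the free group on $a$ and $b$.

For (1), take $S=F^3$ and a character $\chi$ that is injective on the abelianisation. Then $\chi(K_J)\neq0$ for every pair $J$, but $\ker\chi=[F,F]^3$ is not finitely generated.

For (2), the invariants are open, but their complements may have isolated points which are not discrete. This happens for finitely generated groups of piecewise linear homeomorphisms of the interval, see \cite[Section~8]{BNS}.

For (3), let $S\leq F^4$ consist of the quadruples whose images in $F/[F,F]=\ZZ^2$ form an arithmetic progression $(x+iy)_{1\leq i\leq4}$. This group virtually surjects onto pairs. Let $H$ be its image in $(F/\gamma_3F)^4$; it contains the centre $\ZZ^4$ of that group. A commutator in $H$ has the form
\[
\big(\det(x+iy,\,x'+iy')\big)_{1\leq i\leq4}\in\ZZ^4 .
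\]
The entries are quadratic in $i$, so the functional $(1,-3,3,-1)$ vanishes on $[H,H]$ and extends to a character of $H$. The resulting character $\chi$ of $S$ takes the value $k^2$ on $([a^k,b^k],1,1,1)$. Therefore, $\chi$ does not extend to the product even after passing to finite index subgroups of the factors. The same is true of $\chi+\eta$ for every character $\eta$ of $F^4$, and most of these characters are not discrete.

Finally, Theorem~\ref{thm:KM} says nothing about characters that do not extend, and it is false for them. Let $H=F\rtimes\ZZ$ be defined by $a\mapsto a$, $b\mapsto ba$. A character of $F$ with $\chi(a)\neq0$ has no extension to $H$, so it satisfies the condition on extensions vacuously, whereas $\Sigma^1(F)=\emptyset$.

\section{Characters of fibre products}\label{sec:fibre}

A group $S$ with normal subgroups $N$ and $Z$ such that $N\cap Z=1$ is the fibre product of $S/N$ and $S/Z$ over $S/NZ$. Note that $N$ and $Z$ commute. In this section we prove the following substitute for the argument with kernels.

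\begin{theorem}\label{thm:fibre}
Let $n\geq1$, and let $N$ and $Z$ be normal subgroups of a group $S$ with $N\cap Z=1$. Suppose that $S$ and $T=S/Z$ are of type $F_n$ and that $N$ is of type $F_{n-1}$. Let $\chi$ be a character of $S$ such that $\chi(N)\neq0$ and $[\chi|_N]\in\Sigma^{n-1}(N)$. Then $[\chi]\in\Sigma^n(S)$ provided that either
\begin{itemize}
\item[(a)] $\chi(Z)\neq0$, or
\item[(b)] $\chi(Z)=0$ and the induced character of $T$ represents a point of $\Sigma^n(T)$.
\end{itemize}
\end{theorem}

We begin with the homological part. If $N\leq G$ and $\chi(N)\neq0$, we regard $\Lambda_N$ as a subring of $\Lambda_G$.

\begin{lemma}\label{lem:spectral}
Let $N$ be a normal subgroup of a group $G$, and let $\chi$ be a character of $G$ with $\chi(N)\neq0$. Suppose that $H_j(N;\Lambda_N)=0$ for $j<n$. Then, for every right $\Lambda_G$-module $B$, we have $H_j(G;B)=0$ for $j<n$, and the natural maps
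\[
B\otimes_{\Lambda_N}H_n(N;\Lambda_N)\longrightarrow H_n(N;B)
\qquad\text{and}\qquad
H_n(N;B)_{G}\longrightarrow H_n(G;B)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
Let $P_*$ be a free resolution of $R$ over $RN$. The complex $\Lambda_N\otimes_{RN}P_*$ consists of free $\Lambda_N$-modules and is exact in degrees less than $n$. It is therefore the direct sum of a contractible complex and a complex concentrated in degrees at least $n$. Tensoring with $B$ shows that $H_j(N;B)=0$ for $j<n$, and right exactness of the tensor product gives the first isomorphism. The remaining assertions follow from the Lyndon--Hochschild--Serre spectral sequence, whose rows below the $n$-th vanish.
\end{proof}

\begin{proposition}\label{prop:homological}
Under the hypotheses of Theorem~\ref{thm:fibre}, we have $[\chi]\in\Sigma^n(S;\ZZ)$.
\end{proposition}

\begin{proof}
Take $R=\ZZ$. We have $H_j(N;\Lambda_N)=0$ for $j<n$. For $n\geq2$ this is Theorem~\ref{thm:novikov}, and for $n=1$ it holds because $1-g$ is a unit of $\Lambda_N$ whenever $\chi(g)>0$. By Lemma~\ref{lem:spectral}, $H_j(S;\Lambda_S)=0$ for $j<n$. In view of Theorem~\ref{thm:novikov}, we must show that the left $\Lambda_S$-module
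\[
M=H_n(S;\Lambda_S)=H_n(N;\Lambda_S)_S
\]
is zero. An element $z\in Z$ centralises $N$, so its action on $H_n(N;\Lambda_S)$ is induced by right multiplication by $z$ on the coefficients.

In case (a), choose $z\in Z$ with $\chi(z)>0$. Right multiplication by $1-z$ is an automorphism of the right $\ZZ N$-module $\Lambda_S$. Thus $1-z$ acts invertibly on $H_n(N;\Lambda_S)$, and the coinvariants vanish.

Suppose now that we are in case (b). We establish two properties of $M$.

First, \emph{$M$ is generated by finitely many elements fixed by $Z$.} Compute $M$ from a free resolution over $\ZZ S$ which is finitely generated up to degree $n$. After tensoring with $\Lambda_S$ the complex is exact below degree $n$, so its $n$-cycles form a direct summand of a finitely generated free module. Hence $M$ is finitely generated. By Lemma~\ref{lem:spectral}, $M$ is also generated by the image of $H_n(N;\Lambda_N)$, so we can choose generators $h_1,\dots,h_k$ in this image. For $z\in Z$, the maps $x\mapsto zx$ and $x\mapsto xz$ from $\Lambda_N$ to $\Lambda_S$ coincide. Right multiplication by $z$ acts trivially on the coinvariants, and so
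\begin{equation}\label{eq:fixed}
zh_i=h_i\qquad\text{for all }z\in Z\text{ and all }i.
\end{equation}

Second, \emph{$M=\mathfrak aM$, where $\mathfrak a$ is the kernel of the ring epimorphism $\Lambda_S\to\Lambda_T$.} This epimorphism exists because $\chi(Z)=0$. The group $N$ embeds in $T$ as a normal subgroup, and $S$ acts on $H_n(N;\Lambda_T)$ through $T$. Applying Lemma~\ref{lem:spectral} to the pairs $S\trianglelefteq S$, $N\trianglelefteq S$ and $N\trianglelefteq T$ in turn, we obtain
\[
M/\mathfrak aM=\Lambda_T\otimes_{\Lambda_S}M\cong H_n(S;\Lambda_T)\cong H_n(N;\Lambda_T)_T\cong H_n(T;\Lambda_T).
\]
The last group is zero by (b) and Theorem~\ref{thm:novikov}.

We may therefore write $h_i=\sum_j\alpha_{ij}h_j$ with $\alpha_{ij}\in\mathfrak a$. Split $\alpha_{ij}=\alpha_{ij}^-+\alpha_{ij}^+$, where $\alpha_{ij}^-$ is supported in heights $\leq0$ and $\alpha_{ij}^+$ in heights $>0$. The element $\alpha_{ij}^-$ has finite support. Since $S\to T$ preserves heights, $\alpha_{ij}^-$ lies in
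\[
\ker(\ZZ S\to\ZZ T)=\sum_{z\in Z}\ZZ S\,(z-1),
\]
and so it annihilates $h_j$ by \eqref{eq:fixed}. Thus $h_i=\sum_j\alpha_{ij}^+h_j$ for all $i$. The matrix $I-(\alpha_{ij}^+)$ is invertible, so every $h_i$ is zero and $M=0$.
\end{proof}

For $n\geq2$, it remains to prove that $[\chi]\in\Sigma^2(S)$. In this case $S$ and $T$ are finitely presented, $N$ has a finite generating set $A$, and $[\chi|_N]\in\Sigma^1(N)$. We first choose a convenient presentation of $S$.

For a word $w$, let $v(w)\leq0$ be the least height of a prefix of $w$. Call $w$ \emph{tight} if $v(w)=\min\{0,\chi(w)\}$, that is, if a path labelled $w$ never goes below its lower endpoint. The inverse of a tight word is tight. By an \emph{$A$-word} we mean a word in $A^{\pm1}$. Since $N_\chi$ spans a connected subgraph of the Cayley graph of $N$, every element of $N$ is represented by a tight $A$-word.

As $\chi(N)\neq0$, there is a finite set $Y\subseteq S$ of elements of positive height whose image generates $S/N$ as a monoid. By a \emph{positive word} we mean a possibly empty word in $Y$ without inverses. The group $S/N$ is finitely presented, so it has a finite monoid presentation $\langle Y\mid u_i=u_i'\rangle$. We use a finite presentation of $S$ on $A\sqcup Y$ which includes the following relations, where each $w$ is a tight $A$-word:
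\begin{enumerate}
\item[(R1)] $ay=yw_{a,y}$, for $a\in A^{\pm1}$ and $y\in Y$;
\item[(R2)] $y\bar y=w_y$, for $y\in Y$, where $\bar y$ is a positive word such that $y\bar y\in N$;
\item[(R3)] $u_i=u_i'w_i$, for each $i$;
\item[(R4)] $az=za$, for $a\in A$ and $z\in\mathcal Z$.
\end{enumerate}
Here $\mathcal Z$ is a non-empty finite set of words representing elements of $Z$. In case (a), it consists of one word of positive height. In case (b), it is closed under inversion and normally generates $Z$ in $S$, which is possible because $T$ is finitely presented. Let $X$ be the Cayley complex of this presentation, and put $\delta=\max\{-v(z)\mid z\in\mathcal Z\}$.

\begin{lemma}\label{lem:collect}
Let $r\in\RR$. An edge path in $X_r$ whose label represents an element of $N$ is homotopic in $X_r$, relative to its endpoints, to a path labelled by an $A$-word.
\end{lemma}

\begin{proof}
Consider the replacements of subpaths
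\[
ay\rightsquigarrow yw_{a,y},\qquad
y^{-1}\rightsquigarrow\bar y\,w_y^{-1},\qquad
u_i\rightsquigarrow u_i'w_i,\qquad
u_i'\rightsquigarrow u_iw_i^{-1}.
\]
Each new subpath is a positive word, along which the height increases, followed by a tight word. It thus never goes below the lower of its two endpoints. Hence each replacement, applied to a path in $X_r$, is a homotopy across a $2$-cell of $X_r$.

Use the second replacement to remove all letters $y^{-1}$, and then the first to move the letters of $Y$ to the front, starting with the leftmost one. The label becomes $uw$, with $u$ positive and $w$ an $A$-word. The word $u$ is trivial in $S/N$, so a finite sequence of substitutions $u_i\leftrightarrow u_i'$ turns it into the empty word. We carry out each substitution by the third or fourth replacement, and then restore the form $uw$ by the first. At the end the label is an $A$-word.
\end{proof}

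\begin{proposition}\label{prop:homotopical}
Under the hypotheses of Theorem~\ref{thm:fibre}, if $n\geq2$, then $[\chi]\in\Sigma^2(S)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:homological}, $X_0$ is connected. Let $\ell$ be an edge loop in $X_0$ based at $1$. We must contract $\ell$ in $X_{-\lambda}$, for some $\lambda$ independent of $\ell$. Any loop bounds a compact disc in $X$, so its translate by an element of sufficiently large height is null-homotopic in $X_0$.

In case (a), let $\mathcal Z=\{z\}$. By Lemma~\ref{lem:collect}, we may assume that $\ell$ is labelled by an $A$-word. For each $k\geq0$, the cells (R4) give a free homotopy in $X_{-\delta}$ between the translates $z^k\ell$ and $z^{k+1}\ell$. Since $\chi(z)>0$, the loop $\ell$ is null-homotopic in $X_{-\delta}$.

In case (b), adding the words of $\mathcal Z$ to our relators gives a finite presentation of $T$. Let $X'$ be its Cayley complex, and choose $\lambda$ so that all loops in $X'_0$ are null-homotopic in $X'_{-\lambda}$. Apply this to the image of $\ell$. We find that the label of $\ell$ is freely equal to a product of words $\gamma\rho^{\pm1}\gamma^{-1}$, where $\rho$ is a relator of $T$ and $v(\gamma\rho^{\pm1}\gamma^{-1})\geq-\lambda$. In $S$, each of these words represents an element of $Z$, and so has height $0$. Therefore the product labels a loop in $X_{-\lambda}$, and this loop is homotopic to $\ell$ in $X_{-\lambda}$. The factors in which $\rho$ is a relator of $S$ can be contracted in $X_{-\lambda}$. Hence $\ell$ is homotopic in $X_{-\lambda}$ to a loop $\ell'$ with label
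\[
f_1\cdots f_q,\qquad f_j=\gamma_jz_j\gamma_j^{-1},\quad z_j\in\mathcal Z,\quad v(f_j)\geq-\lambda .
\]

Fix $a\in A^{\pm1}$ with $\chi(a)>0$. Let $f=\gamma z\gamma^{-1}$ be one of the factors $f_j$ and let $g\in S_\chi$. We claim that the loop at $g$ labelled $afa^{-1}f^{-1}$ is null-homotopic in $X_{-\lambda-\delta}$. Up to backtracking inside $X_{-\lambda}$, it is the loop labelled
\[
\gamma\cdot(\gamma^{-1}a\gamma)\,z\,(\gamma^{-1}a\gamma)^{-1}z^{-1}\cdot\gamma^{-1}.
\]
The path labelled $\gamma^{-1}a\gamma$ starting at $g\gamma$ lies in $X_{-\lambda}$, and its label represents an element of $N$. By Lemma~\ref{lem:collect}, it is homotopic in $X_{-\lambda}$ to a path labelled by an $A$-word $w$. Translation by $gfg^{-1}\in Z$ preserves heights, and gives the same homotopy for the path starting at $g\gamma z$. We are left with the loop labelled $wzw^{-1}z^{-1}$ at $g\gamma$. It is filled in $X_{-\lambda-\delta}$ by cells (R4), one for each letter of $w$. This proves the claim.

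Let $k\geq0$, and apply the claim to each $f_j$ at the vertex $a^kf_1\cdots f_{j-1}$, which has height $k\chi(a)\geq0$. As $a$ commutes with $Z$, the resulting discs form a free homotopy in $X_{-\lambda-\delta}$ from $a^k\ell'$ to $a^{k+1}\ell'$. For large $k$, the loop $a^k\ell'$ is null-homotopic in $X_0$. Therefore, $\ell$ is null-homotopic in $X_{-\lambda-\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Combine Propositions~\ref{prop:homological} and~\ref{prop:homotopical} with Lemma~\ref{lem:standard}(1).
\end{proof}

\section{Main result}\label{sec:main}

We are now ready to compute the invariants of a subgroup that virtually surjects onto $n$-tuples.

\begin{theorem}\label{thm:main}
Let $2\leq n\leq m$, let $G_1,\dots,G_m$ be groups of type $F_n$, and let $S\leq G_1\times\cdots\times G_m$ virtually surject onto $n$-tuples. For a non-zero character $\chi$ of $S$, the following are equivalent:
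\begin{itemize}
\item $[\chi]\notin\Sigma^n(S)$;
\item $\chi=\psi\circ p_J$ for some $J$ with $|J|=n$ and some $[\psi]\notin\Sigma^n(p_J(S))$.
\end{itemize}
The same holds with $\Sigma^n(-;\ZZ)$ in place of $\Sigma^n(-)$.
\end{theorem}

\begin{remark}\label{rem:finite index}
Let $S'$ have finite index in $S$. Each of the two conditions holds for $\chi$ if and only if it holds for $\chi|_{S'}$. This follows from Lemma~\ref{lem:standard}(2), because $p_J(S')$ has finite index in $p_J(S)$, and $\chi$ vanishes on $K_J$ if and only if it vanishes on $K_J\cap S'$.
\end{remark}

Write $G=G_1\times\cdots\times G_m$. The proof has three cases, according to whether $\chi$ factors through a projection to $n$ factors and whether $S$ has finite index in $G$.

\subsection{The character factors through no $n$-tuple}
Here we must show that $[\chi]\in\Sigma^n(S)$, which also gives $[\chi]\in\Sigma^n(S;\ZZ)$. The induction requires us to include $n=1$.

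\begin{theorem}\label{thm:case1}
Let $1\leq n\leq m$, let $G_1,\dots,G_m$ be of type $F_n$, and let $S$ be a finitely generated subgroup of their product that virtually surjects onto $n$-tuples. If $\chi$ is a character of $S$ with $\chi(K_J)\neq0$ whenever $|J|=n$, then $[\chi]\in\Sigma^n(S)$.
\end{theorem}

\begin{proof}
We argue by induction on $m$, for all $n$ at once. If $m=n$, there is no such character, since $K_{\{1,\dots,m\}}=1$. Suppose that $m>n$ and set
\[
N=K_{\{m\}},\qquad Z=S\cap G_m,\qquad T=p_{\{1,\dots,m-1\}}(S)\cong S/Z .
\]
Then $N$ and $Z$ are normal in $S$ and $N\cap Z=1$. Both $N$ and $T$ are subgroups of $G_1\times\cdots\times G_{m-1}$. The group $T$ is finitely generated and virtually surjects onto $n$-tuples. Thus $S$ and $T$ are of type $F_n$, by hypothesis if $n=1$ and by Theorem~\ref{thm:VS}(3) if $n\geq2$.

We check the hypotheses of Theorem~\ref{thm:fibre} on $N$. If $n=1$, they only require that $\chi(N)\neq0$, which we are assuming. Let $n\geq2$ and let $I\subseteq\{1,\dots,m-1\}$ have $n-1$ elements. Then
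\[
p_I(N)=p_{I\cup\{m\}}(S)\cap G_I\qquad\text{and}\qquad N\cap\ker p_I=K_{I\cup\{m\}} .
\]
By the first equality, $N$ virtually surjects onto $(n-1)$-tuples. It is of type $F_{n-1}$, by Theorem~\ref{thm:VS}(2) if $n=2$ and by Theorem~\ref{thm:VS}(3) if $n\geq3$. By the second equality and the induction hypothesis, $[\chi|_N]\in\Sigma^{n-1}(N)$.

If $\chi(Z)\neq0$, we conclude by Theorem~\ref{thm:fibre}(a). Otherwise, $\chi$ induces a character $\bar\chi$ of $T$. For every $J\subseteq\{1,\dots,m-1\}$ with $|J|=n$, the group $T\cap\ker p_J$ is the image of $K_J$, so $\bar\chi$ does not vanish on it. By induction $[\bar\chi]\in\Sigma^n(T)$, and we conclude by Theorem~\ref{thm:fibre}(b).
\end{proof}

\subsection{The character factors through an $n$-tuple and $S$ has finite index}
This case of Theorem~\ref{thm:main} is contained in the next lemma.

\begin{lemma}\label{lem:case2}
Let $D$ have finite index in $G$ and let $\psi$ be a non-zero character of $p_J(D)$. Then $[\psi\circ p_J]\in\Sigma^n(D)$ if and only if $[\psi]\in\Sigma^n(p_J(D))$. The same holds for $\Sigma^n(-;R)$.
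\end{lemma}

\begin{proof}
The direct product $(D\cap G_J)\times(D\cap\ker p_J)$ has finite index in $D$, and both of its factors are of type $F_n$. The first factor has finite index in $p_J(D)$. Now apply parts (2) and (3) of Lemma~\ref{lem:standard}.
\end{proof}

\subsection{The character factors through an $n$-tuple and $S$ has infinite index}
We enlarge $S$ by one infinite cyclic extension at a time. Some extensions of $\chi$ may no longer factor through an $n$-tuple, and Theorem~\ref{thm:case1} takes care of these.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument is the same for both invariants, so we write it for $\Sigma^n(-)$. Let $G_i^0$ and $c$ be as in Theorem~\ref{thm:VS}(1). By Remark~\ref{rem:finite index}, we may replace each $G_i$ by $G_i^0$, and $S$ by its intersection with their product. Then $S$ contains $\Gamma=\gamma_c(G)$, and $G/\Gamma$ is finitely generated and nilpotent. Keeping $G$ fixed, we prove the theorem for all subgroups $S\geq\Gamma$ that virtually surject onto $n$-tuples, by induction on the difference between the Hirsch lengths of $G/\Gamma$ and $S/\Gamma$.

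By Theorem~\ref{thm:case1} and Lemma~\ref{lem:case2}, we may assume that $\chi$ factors through some $n$-tuple and that $S$ has infinite index in $G$. In a finitely generated nilpotent group, a subgroup of infinite index has infinite index in its normaliser. Hence there is an element $t\in G$ that normalises $S$ and has no non-trivial power in $S$. Replacing $t$ by a power, we may assume that $p_J(t)\in p_J(S)$ whenever $|J|=n$. Put
\[
H=S\rtimes\langle t\rangle\leq G .
\]
Then $p_J(H)=p_J(S)$ whenever $|J|=n$. In particular, $H$ is of type $F_n$, and the theorem holds for $H$ by induction. Since $\chi$ factors through one of these projections, it extends to $H$, and so it vanishes on $[H,H]\leq S$. Thus Theorem~\ref{thm:KM} applies.

Suppose that $[\chi]\notin\Sigma^n(S)$. By Theorem~\ref{thm:KM}, $\chi$ has an extension $\mu$ with $[\mu]\notin\Sigma^n(H)$. By induction, $\mu=\psi\circ p_J$ with $|J|=n$ and $[\psi]\notin\Sigma^n(p_J(H))=\Sigma^n(p_J(S))$. Restricting to $S$ gives the second condition.

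Conversely, suppose that $\chi=\psi\circ p_J$ with $|J|=n$ and $[\psi]\notin\Sigma^n(p_J(S))$. The same formula defines an extension $\mu$ of $\chi$ to $H$. By induction $[\mu]\notin\Sigma^n(H)$, and Theorem~\ref{thm:KM} gives $[\chi]\notin\Sigma^n(S)$.
\end{proof}

One of the two implications holds with arbitrary coefficients. For limit groups and $R=\QQ$, it recovers the necessary condition of \cite{KL}.

\begin{proposition}\label{prop:any ring}
Let $S$ be as in Theorem~\ref{thm:main}, let $|J|=n$, and let $\psi$ be a non-zero character of $p_J(S)$. If $[\psi\circ p_J]\in\Sigma^n(S;R)$, then $[\psi]\in\Sigma^n(p_J(S);R)$.
\end{proposition}

\begin{proof}
With the notation of Theorem~\ref{thm:VS}(1), let $D$ be the intersection of $\prod_iG_i^0$ with the preimage of $p_J(S)$ in $G$. Then $D$ has finite index in $G$, and $\psi\circ p_J$ is defined on $D$. The group $S^0=S\cap D$ has finite index in $S$ and contains $\gamma_c(D)$, so there is a subnormal series
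\[
S^0=S^0\gamma_c(D)\trianglelefteq S^0\gamma_{c-1}(D)\trianglelefteq\cdots\trianglelefteq S^0\gamma_1(D)=D .
\]
By Lemma~\ref{lem:standard}(2) and Theorem~\ref{thm:novikov}, $H_j(S^0;\Lambda_{S^0})=0$ for $j\leq n$. Lemma~\ref{lem:spectral}, applied with $n+1$ in place of $n$, carries this vanishing up the series. Hence $[\psi\circ p_J]\in\Sigma^n(D;R)$. Since $p_J(D)$ has finite index in $p_J(S)$, the result follows from Lemmas~\ref{lem:case2} and~\ref{lem:standard}(2).
\end{proof}

\section{Residually free groups and algorithmic consequences}\label{sec:resfree}

The formula of Theorem~\ref{thm:main} becomes explicit when the invariants of the projections are empty.

\begin{corollary}\label{cor:empty}
Let $S$ be as in Theorem~\ref{thm:main}, and suppose that $\Sigma^1$ is empty for every finite index subgroup of every factor $G_i$. Then
\[
\Sigma^n(S)=\Sigma^n(S;R)=\{[\chi]\mid \chi(K_J)\neq0\text{ whenever }|J|=n\}.
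\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:case1}, the set on the right is contained in $\Sigma^n(S)$, and $\Sigma^n(S)\subseteq\Sigma^n(S;R)$. By Proposition~\ref{prop:any ring}, it remains to show that $\Sigma^n(p_J(S);R)=\emptyset$ when $|J|=n$.

The group $p_J(S)$ has a finite index subgroup $P_1\times\cdots\times P_n$ with $\Sigma^1(P_i)=\emptyset$ for all $i$. Let $k$ be a residue field of $R$. The product formula of Bieri and Geoghegan \cite{BG} states that, for groups $P$ and $P'$ of type $F_d$,
\[
\Sigma^d(P\times P';k)^c=\bigcup_{i=0}^d\Sigma^i(P;k)^c*\Sigma^{d-i}(P';k)^c ,
\]
where $c$ denotes the complement in the character sphere and $*$ denotes the join. By induction on the number of factors, $\Sigma^n(P_1\times\cdots\times P_n;k)=\emptyset$. Parts (1) and (2) of Lemma~\ref{lem:standard} complete the proof.
\end{proof}

For limit groups we use two results of Kochloukova.

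\begin{theorem}[\cite{Ko}, see also \cite{KL}]\label{thm:Ko}
If $L$ is a non-abelian limit group, then $\Sigma^1(L)=\emptyset$. If $2\leq n\leq m$ and $S$ is a full subdirect product of $m$ non-abelian limit groups which is of type $FP_n(\QQ)$, then $S$ virtually surjects onto $n$-tuples.
\end{theorem}

The following theorem contains the Monoidal Virtual Surjection Conjecture.

\begin{theorem}\label{thm:mvsc}
Let $1\leq n\leq m$ and let $S\leq L_1\times\cdots\times L_m$ be a full subdirect product of non-abelian limit groups which is of type $FP_n(\QQ)$. Then, for every non-zero commutative ring $R$,
\[
\Sigma^n(S)=\Sigma^n(S;R)=\{[\chi]\mid p_J(S_\chi)=p_J(S)\text{ whenever }|J|=n\}.
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:monoid}, the condition on the right says that $\chi(K_J)\neq0$ whenever $|J|=n$. Limit groups are of type $F_\infty$, and a finite index subgroup of a non-abelian limit group is again a non-abelian limit group. For $n\geq2$, Theorems~\ref{thm:Ko} and~\ref{thm:VS} show that $S$ is of type $F_n$ and that Corollary~\ref{cor:empty} applies.

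Let $n=1$, so that $S$ is finitely generated and $\Sigma^1(S)=\Sigma^1(S;R)$. The condition is sufficient by Theorem~\ref{thm:case1}. If it fails, then $\chi=\psi\circ p_{\{i\}}$ for a character $\psi$ of some $L_i$. The subgraph of the Cayley graph spanned by $S_\chi$ maps onto the one spanned by $(L_i)_\psi$. The latter is disconnected by Theorem~\ref{thm:Ko}, so $[\chi]\notin\Sigma^1(S)$.
\end{proof}

We pass to arbitrary finitely presented residually free groups by means of the embedding theorem of Bridson, Howie, Miller and Short.

\begin{theorem}[\cite{BHMS}]\label{thm:envelope}
There is an algorithm that takes a finite presentation of a residually free group $S$ and constructs an embedding $S\hookrightarrow L_0\times L_1\times\cdots\times L_m$ with the following properties. The group $L_0$ is free abelian of finite rank, $L_1,\dots,L_m$ are non-abelian limit groups, $S\cap L_0$ is the centre of $S$, and the image of $S$ in $L_1\times\cdots\times L_m$ is a full subdirect product.
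\end{theorem}

For $J\subseteq\{1,\dots,m\}$, we continue to write $K_J$ for the kernel of the projection of $S$ to $\prod_{j\in J}L_j$.

\begin{corollary}\label{cor:resfree}
Let $n\geq1$ and let $S$ be a finitely presented residually free group of type $FP_n(\QQ)$, embedded as in Theorem~\ref{thm:envelope}. Put $d=\min\{n,m\}$. Then, for every non-zero commutative ring $R$,
\[
\Sigma^n(S)^c=\Sigma^n(S;R)^c=\bigcup_{J\subseteq\{1,\dots,m\},\ |J|=d}\{[\chi]\mid\chi(K_J)=0\}.
\]
\end{corollary}

\begin{proof}
If $m=0$, then $S$ is abelian and all three sets are empty, so let $m\geq1$. Let $C=S\cap L_0$ be the centre of $S$, and choose $C'\leq L_0$ such that $C\times C'$ has finite index in $L_0$. Set $S'=S\cap(C'\times L_1\times\cdots\times L_m)$. Then $C\times S'$ has finite index in $S$, and $S'$ embeds with finite index in the full subdirect product $\bar S=S/C$. Hence $\bar S$ is of type $FP_n(\QQ)$. By Theorem~\ref{thm:Ko}, or by subdirectness if $d=1$, it virtually surjects onto $d$-tuples. If $n\geq m$, this means that $\bar S$ has finite index in $L_1\times\cdots\times L_m$. Using Theorem~\ref{thm:VS} when $2\leq n<m$, we see that $\bar S$ and $S$ are always of type $F_n$.

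If $\chi(C)\neq0$, then $[\chi]$ lies in none of the three sets, by Lemma~\ref{lem:standard}(4) and because $C\leq K_J$. If $\chi(C)=0$, then parts (2) and (3) of Lemma~\ref{lem:standard} reduce the assertion to the corresponding one for $\bar S$. For $n\leq m$, this is Theorem~\ref{thm:mvsc}. For $n>m$, the same theorem gives $\Sigma^n(\bar S)\subseteq\Sigma^n(\bar S;R)\subseteq\Sigma^m(\bar S;R)=\emptyset$, which agrees with the formula because $K_{\{1,\dots,m\}}=C$.
\end{proof}

\begin{corollary}\label{cor:algorithm}
There is an algorithm that takes an integer $n\geq1$ and a finite presentation of a residually free group $S$ of type $FP_n(\QQ)$, and returns finitely many rational subspaces of $\Hom(S,\RR)$ whose non-zero elements are exactly the characters $\chi$ with $[\chi]\notin\Sigma^n(S)$.
\end{corollary}

\begin{proof}
Construct the embedding of Theorem~\ref{thm:envelope}. For $|J|=\min\{n,m\}$, the subgroup $p_J(S)$ has finite index in $\prod_{j\in J}L_j$ and is given by finitely many generators. Coset enumeration and the Reidemeister--Schreier process yield a finite presentation of $p_J(S)$, together with the images in it of the generators of $S$. Linear algebra over $\QQ$ then gives the subspace $p_J^*\Hom(p_J(S),\RR)$, which consists of the characters that vanish on $K_J$. By Corollary~\ref{cor:resfree}, these are the required subspaces.
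\end{proof}

\begin{thebibliography}{99}

\bibitem{BBMS} G. Baumslag, M. R. Bridson, C. F. Miller III and H. Short, \emph{Fibre products, non-positive curvature, and decision problems}, Comment. Math. Helv. \textbf{75} (2000), 457--477.

\bibitem{BRos} G. Baumslag and J. E. Roseblade, \emph{Subgroups of direct products of free groups}, J. London Math. Soc. (2) \textbf{30} (1984), 44--52.

\bibitem{Bieri} R. Bieri, \emph{Deficiency and the geometric invariants of a group}, with an appendix by P. Schweitzer, J. Pure Appl. Algebra \textbf{208} (2007), 951--959.

\bibitem{BG} R. Bieri and R. Geoghegan, \emph{Sigma invariants of direct products of groups}, Groups Geom. Dyn. \textbf{4} (2010), 251--261.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988), 464--497.

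\bibitem{BHMS} M. R. Bridson, J. Howie, C. F. Miller III and H. Short, \emph{On the finite presentation of subdirect products and the nature of residually free groups}, Amer. J. Math. \textbf{135} (2013), 891--933.

\bibitem{CS} T. Cohen and M. Shusterman, \emph{Virtual surjection and the $n$-$(n+1)$-$(n+2)$ theorem for discrete groups}, arXiv:2607.18079.

\bibitem{Fisher} S. P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math. \textbf{160} (2024), 2203--2227.

\bibitem{Gehrke} R. Gehrke, \emph{The higher geometric invariants for groups with sufficient commutativity}, Comm. Algebra \textbf{26} (1998), 1097--1115.

\bibitem{Ko} D. H. Kochloukova, \emph{On subdirect products of type $FP_m$ of limit groups}, J. Group Theory \textbf{13} (2010), 1--19.

\bibitem{KL} D. H. Kochloukova and F. F. Lima, \emph{On the Bieri--Neumann--Strebel--Renz invariants of residually free groups}, Proc. Edinb. Math. Soc. \textbf{63} (2020), 807--829.

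\bibitem{KZ} D. H. Kochloukova and J. Lopez de Gamiz Zearra, \emph{On the Bieri--Neumann--Strebel--Renz invariants and limit groups over Droms RAAGs}, arXiv:2106.07293.

\bibitem{KM} D. H. Kochloukova and L. Mendon\c{c}a, \emph{On the Bieri--Neumann--Strebel--Renz $\Sigma$-invariants of the Bestvina--Brady groups}, arXiv:2010.03689.

\bibitem{Ku1} B. Kuckuck, \emph{Subdirect products of groups and the $n$-$(n+1)$-$(n+2)$ conjecture}, Q. J. Math. \textbf{65} (2014), 1293--1318.

\bibitem{Ku2} B. Kuckuck, \emph{Finiteness properties of fibre products over virtually nilpotent quotients}, arXiv:2609.08911.

\bibitem{MMV} J. Meier, H. Meinert and L. VanWyk, \emph{Higher generation subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv. \textbf{73} (1998), 22--44.

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt, 1988.

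\end{thebibliography}

\end{document}
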